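\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

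\title[Quasi-invariant Gaussian measures in infinite volume]{Local quasi-invariance of Gaussian measures for the nonlinear Schr\"odinger equation in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation on the real line, with any odd power and with spatially homogeneous Gaussian data. For the spectral density $\exp(-2\jb{\xi}^\ta)$, $0<\ta<\frac12$, we construct a global flow as the almost sure limit of the periodic flows. We prove that, at every time, the restriction of the solution to any bounded interval has a law equivalent to the initial one. On the whole line, the two laws are mutually singular outside a discrete set of times. For the Sobolev Gaussian measures $\mu_s$, $s>3$, we construct global solutions whose laws are locally absolutely continuous with respect to $\mu_s$, with finite relative entropy per unit length.
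\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equation in infinite volume}

Our goal is to carry the theory of quasi-invariant Gaussian measures from the circle to infinite volume. We consider the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\dt u+\dx^2u=F(u):=|u|^{2k}u,\qquad u|_{t=0}=u_0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $k\ge1$ is any integer. Its energy density satisfies
\begin{equation}\label{energy}
e(u)=|u_x|^2+\tfrac1{k+1}|u|^{2k+2},\qquad \dt e(u)=2\dx\Re(\bar u_xu_t).
\end{equation}
On each circle $\T_\ell=\R/\ell\Z$, energy conservation gives global well-posedness in $H^\sigma$, $\sigma\ge1$, and the Galerkin approximations converge in $C([-T,T];H^\sigma)$.

The usual model for an incoherent wave in optics or in wave turbulence is a stationary Gaussian field on the whole space. Such a field has infinite mass and energy, and it is unbounded. Since \eqref{NLS} has infinite speed of propagation, even the existence of the dynamics is then an issue.

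In equilibrium, one can use the invariance of the measure. In this way Bourgain \cite{BO} constructed the Gibbs dynamics on the line for $k=1$, and Bringmann and Staffilani \cite{BS} did so for $k\le 2$. See also \cite{KMV} for the KdV equation. For bounded deterministic data, the problem was discussed by Dodson, Soffer, and Spencer \cite{DSS}. Global solutions without decay were recently obtained in the integrable case $k=1$ \cite{Kl,KWXZ}. The data considered below are unbounded and out of equilibrium, and we do not use integrability.

\subsection{Transport property of stationary Gaussian measures}

Let $\zeta$ be complex white noise on $\R$, with $\E|\int\zeta\bar f|^2=\|f\|_{L^2}^2$, and let $D=-i\dx$. We study the laws
\[
\mu=\operatorname{Law}(M^{-1}\zeta),\quad M=m(D),\quad m(\xi)=e^{\jb{\xi}^\ta},
\qquad\text{and}\qquad \mu_s=\operatorname{Law}(\jb{D}^{-s}\zeta).
\]
For $\ell\in2^{\mathbb N}$, let $\zeta^\ell$ be the $\ell$-periodic extension of $\zeta|_{[-\ell/2,\ell/2)}$. It is white noise on $\T_\ell$.

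On a fixed torus, the transport of $\mu_s$ has been studied in detail since the work of Tzvetkov \cite{Tz}. Oh, Tsutsumi, and Tzvetkov \cite{OTT} proved quasi-invariance for the cubic NLS with non-resonant third order dispersion when $s>\frac34$. This was extended to $s>\frac12$ in \cite{DT}. For \eqref{NLS} on the circle, see \cite{PTV,Kn}. For higher dimensional tori, see \cite{SuTz,TV}, and \cite{Coe} for singularity results. On the line, Burq and Thomann \cite{BT} treated Gaussian data with spatial decay.

For homogeneous data on $\R$, the question has to be reformulated. Two ergodic stationary measures are either equal or mutually singular, so quasi-invariance in the usual sense would force invariance. What one can hope for is that no observation made in a bounded region distinguishes $u(t)$ from $u_0$ with certainty. Our main result says that this is so.

We call a continuous distributional solution of \eqref{NLS} on $\R^2$ \emph{tame} if, for each $T>0$, the following two bounds hold uniformly in $|t|\le T$:
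\[
|u(t,x)|\le C_\eps\jb{x}^\eps\ \text{ for all }\eps>0,\qquad
\sup_{|x|\le N^{1+c}}|P_{>N}u(t,x)|\le Ce^{-N^c}\ \text{ for some }c>0.
\]
Here $P_{>N}$ is the smooth projection onto frequencies above $N\geq 1$, fixed in Section~\ref{SEC:red}.

\begin{theorem}\label{THM:1}
Let $k\ge1$ and $0<\ta<\frac12$.
\begin{itemize}
\item[(i)] For $\mu$-almost every $u_0=M^{-1}\zeta$, equation \eqref{NLS} has a unique tame solution $u(t)=\Phi_t(u_0)$. It is smooth, and it is the locally uniform limit of the periodic solutions with data $M^{-1}\zeta^\ell$. The maps $\Phi_t$ form a group on an invariant set of full measure.
\item[(ii)] For every $t\in\R$ and every compact interval $I$, the laws of $u(t)|_I$ and $u_0|_I$ on $C(I)$ are mutually absolutely continuous.
\item[(iii)] The measures $(\Phi_t)_*\mu$ and $\mu$ are mutually singular for all $t$ outside a discrete subgroup of $\R$.
\end{itemize}
\end{theorem}

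To our knowledge, this is the first quasi-invariance theorem for NLS with spatially homogeneous data. No smallness is involved: the proof applies to every constant multiple of $u_0$. For the measures $\mu_s$, we obtain one of the two absolute continuity relations, in a quantitative form. We write $\Ent(\cdot\,|\,\cdot)$ for the relative entropy.

\begin{theorem}\label{THM:2}
Let $k\ge1$ and $s>3$. The laws of the periodic solutions with data $\jb{D}^{-s}\zeta^\ell$ are tight on $C(\R^2)$. Every limit point is the law of a global solution $u$ of \eqref{NLS} which is stationary in $x$, has initial law $\mu_s$, and satisfies
\[
\Ent\big(\operatorname{Law}(u(t)|_I)\,\big|\,\operatorname{Law}(u(0)|_I)\big)\le C_T|I|,\qquad |t|\le T,\quad |I|\ge1 .
\]
\end{theorem}

Let us describe the proof of Theorem \ref{THM:1}\,(ii). On $\T_\ell$, the transported measure has the density $\exp(-\RR)$, where $\RR$ is an increment of the squared Cameron--Martin norm. The available bounds on $\RR$ grow with $\ell$. Instead of estimating $\RR$, we \emph{resample} the noise $Mu(t)$ near $I$ and show that $\RR$ changes by $O(1)$, uniformly in $\ell$. This is in the spirit of the Dobrushin--Lanford--Ruelle description of Gibbs measures.

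The difficulty is that the perturbation does not stay local: its component at frequency $N$ travels a distance of order $N$. We treat this component on a circle whose length is only slightly larger than $N$. There, the squared Cameron--Martin norm of the component of $u$ at frequency $N$ is about $N^2$. A normal form reduction gains the factor $N^{\ta-2}$, which is not enough by itself. The locality of the perturbation gains almost another $N^{-1/2}$, and the sum over $N$ converges for $\ta<\frac12$.

For Theorem \ref{THM:2}, we show that the relative entropy on $\T_\ell$ is $O(\ell)$, and we localize this bound by a Gaussian decoupling inequality from \cite{CDP}.

\begin{remark}
Several tools are adapted from earlier work. Local energy estimates in large windows go back to infinite particle systems \cite{DF} and were used for NLS in \cite{DSS}. We combine them with a frequency-truncated energy \cite{CKSTT} and an interaction functional of the type used in \cite{PV}. Lemma \ref{LEM:loc} is a variant of Bourgain's difference estimate \cite{BO,BS}. The slowly varying exponential weight is inspired by \cite{SeTe}. Normal form reductions are the common tool of \cite{OTT,DT,PTV,Kn,SuTz}.
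\end{remark}

\begin{remark}
For $\mu_s$ we prove neither uniqueness nor the reverse absolute continuity. Our stability estimate loses a stretched exponential of the distance, which a polynomially decaying spectrum cannot compensate. The equation of \cite{OTT} is not covered either, because its energy has no sign.
\end{remark}

\section{Basic reduction}\label{SEC:red}

We state here the estimates on which the theorems rest. They are proved in Section \ref{SEC:est}.

Constants may depend on $k,\ta,s$, and on a fixed time $T>0$. For a periodic function, $\|\cdot\|$ denotes the $L^2$-norm over one period. We call $f$ \emph{Gevrey} if $|\partial^nf|\le C^{n+1}(n!)^2$. The Fourier transform of a compactly supported Gevrey function is $O(e^{-c|x|^{1/2}})$.

Fix an even Gevrey function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $P_{\le N}=\varphi(D/N)$ and $P_{>N}=1-P_{\le N}$. For dyadic $N\ge2$, let $P_N=p_N(D)=P_{\le N}-P_{\le N/2}$, and let $P_1=P_{\le1}$. We write $u_N=P_Nu$, and similarly $u_{\le N}$ and $u_{>N}$. Fix a dyadic $d\ge100k$.

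The kernels of $P_NM$ and $P_NM^2$ are $O(e^{CN^\ta-c|x|^{1/2}})$. The kernel $\mathsf K$ of $M^{-1}$ is smooth. Moving the contour of integration to $\xi\pm\frac i2(1+|\xi|)$, we get
\begin{equation}\label{kernel}
|\partial^n\mathsf K(x)|\le C^{n+1}n!\,e^{-c|x|},\qquad |x|\ge1 .
\end{equation}

The first estimate is a deterministic bound which is uniform in the period.

\begin{proposition}\label{PROP:A}
Let $\sigma>\frac52$, let $\dl>0$ be small in terms of $k$ and $\sigma$, and set $J_N=[-N^{1+\dl},N^{1+\dl}]$. Let $u$ be a solution of \eqref{NLS}, of any spatial period, such that $\|u_0\|_{H^\sigma(x,x+1)}\le A\jb{x}^{\dl^2}$ for all $x$, where $A\ge2$. Then, for $|t|\le T$, $B\ge1$, and all dyadic $N$,
\[
\|u_N(t)\|_{L^2(BJ_N)}+N^{-\frac12}\|u_N(t)\|_{L^\infty(BJ_N)}\le C_BA^CN^{\frac12-\sigma+\dl}.
\]
\end{proposition}

Applying this to all translates of $u$, we obtain, for $n\ge0$,
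\begin{equation}\label{Cn}
\sup_{|t|\le T}\|u(t)\|_{C^n}\le C_n(2+\|u_0\|_{C^{n+3}})^{C_n}.
\end{equation}

Next, we fix
\[
\kappa=\tfrac34-\tfrac\ta2\in(\tfrac12,1-\ta),\qquad j=4k+24,
\]
and a number $\eps>0$ which is small in terms of $k$ and $\ta$. In exponents of the form $C\eps$, the constant depends only on $k$. Given a large $L$, we set $K=L^\kappa$ and
\[
\om(\xi)=\jb{\xi}^j\quad\text{for }|\xi|<K,\qquad
\om(\xi)=\min\big\{|\xi|^je^{|\xi|/K},\ m(\xi)/|\xi|\big\}\quad\text{for }|\xi|\ge K .
\]
Thus $\om\les m/\jb{\xi}$ everywhere, and $\om=m/|\xi|$ for $|\xi|\gtrsim L^{1-10\eps}$.

Let $\Pi$ be the identity or the sharp projection $\Pi_n=\mathbf 1_{|D|\le n}$. We call a solution $u=\Pi u$ of $iu_t+u_{xx}=\Pi F(u)$ on $[-T,T]\times\T_\ell$ \emph{$L$-admissible} if $1\le\ell\le L$ and, for some $t_0\in[-T,T]$,
\[
\sup_{|t|\le T}\big(\|u\|_{C^j}+\|u_t\|_{L^\infty}\big)\le L^\eps,\qquad \|\om(D)u(t_0)\|\le\ell^{\frac12}L^{2\eps}.
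\]
We write
\[
w_N=P_NMu,\qquad E_N(u)=\int_{\T_\ell}\bar u\,P_NM^2u\,dx ,
\]
so that formally $\sum_NE_N(u)=\|Mu\|^2$. In the next statement, $N'\sim N$ means $2^{-10}\le N'/N\le2^{10}$.

\begin{proposition}\label{PROP:B}
Let $L$ be large, let $u$ be $L$-admissible, and let $L^{1-10\eps}\les N\les L$.
\begin{itemize}
\item[(i)] We have $\sup_{|t|\le T}\|\om(D)u(t)\|\les\|\om(D)u(t_0)\|+\ell^{1/2}L^\eps$.
\item[(ii)] For $t_1,t_2\in[-T,T]$, we have $\|w_N(t_2)\|\les\|w_N(t_1)\|+\ell^{1/2}L^{\ta+C\eps}$ and
\[
|E_N(u(t_2))-E_N(u(t_1))|\les L^{\ta-2+C\eps}\sup_{|t|\le T}\sum_{N'\sim N}\|w_{N'}(t)\|^2+L^{-5}.
\]
\item[(iii)] Let $\Pi=\mathrm{Id}$, let $v$ be another $L$-admissible solution with the same period, and fix $|t|\le T$. Suppose that $|u-v|\le L^{-20}$ at all times wherever $\dist(x,\ell\Z)\ge L^\eps$. Suppose also that, for $N'\sim N$,
\[
\|w_{N'}(0)\|\le L^{1+\eps},\qquad\|P_{N'}M(v-u)(t)\|\le L^{\kappa+\eps},\qquad [w_{N'}]_{2L^\eps}\le L^\kappa,
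\]
where $[f]_r=\|f(0)\|_{L^2(-r,r)}+\|f(t)\|_{L^2(-r,r)}+\|f\|_{L^2([-T,T]\times(-r,r))}$. Then
\[
\Big|\big(E_N(v)-E_N(u)\big)\big|_0^t\Big|\les L^{\ta+\kappa-1+C\eps}.
\]
\end{itemize}
\end{proposition}

The last exponent is negative by the choice of $\kappa$. The third estimate expresses an approximate finite speed of propagation.

\begin{lemma}\label{LEM:loc}
Let $0<\vartheta<\frac12$, $1\le N\le R$, $A\ge1$, and $J=[x_0-R,x_0+R]$. Let $u,v$ be continuous solutions of \eqref{NLS} on $[-T,T]\times\R$, bounded by $R+|x-x_0|$ everywhere and by $A$ on $[-T,T]\times J$. Suppose that $|P_{>N}(u-v)|\le\eta$ on $[-T,T]\times J$, and that $|u-v|\le\eta$ on $\{t_0\}\times J$ for some $|t_0|\le T$. Then
\[
\sup_{|t|\le T}|(u-v)(t,x_0)|\le CR^C\exp\big(CA^{2k}+CNR^{\vartheta-1}\big)\big(\eta+e^{-cR^\vartheta}\big).
\]
\end{lemma}

Finally, we recall the change of variables formula on a fixed circle; compare \cite{DT,Kn}. Let $\mathsf M$ be $M$ or $\jb{D}^s$, and let $\mu^\ell=\operatorname{Law}(\mathsf M^{-1}\zeta^\ell)$. Let $\Phi_t$ be the flow on $\T_\ell$ and $\Phi^n_t$ the Galerkin flow on the range of $\Pi_n$.

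\begin{lemma}\label{LEM:cov}
Let $X\subset H^1(\T_\ell)$ be an invariant Borel set of full measure. Suppose that
\[
\RR^n_t(f):=\|\mathsf M\Phi^n_t\Pi_nf\|^2-\|\mathsf M\Pi_nf\|^2\longrightarrow\RR_t(f)\qquad(f\in X,\ t\in\R),
\]
and that $\RR_{-t}\circ\Phi_t=-\RR_t$. Then $(\Phi_t)_*\mu^\ell=e^{-\RR_{-t}}\mu^\ell$.
\end{lemma}

\begin{proof}
By Liouville's theorem, $\int G(\Phi_t^n\Pi_nf)\,d\mu^\ell=\int G(\Pi_nf)e^{-\RR^n_{-t}}d\mu^\ell$ for every bounded continuous $G\ge0$. Fatou's lemma gives $(\Phi_t)_*\mu^\ell\ge e^{-\RR_{-t}}\mu^\ell$. For the opposite inequality, replace $t$ by $-t$ and push forward by $\Phi_t$.
\end{proof}

\section{Proof of Theorem \ref{THM:1}}

In this section, $u^\ell$ is the solution with data $u_0^\ell=M^{-1}\zeta^\ell$. Constants may depend on the realization of the noise, but not on $\ell$ or $N$.

\subsection{Construction of the flow}

Gaussian moment bounds, Sobolev's inequality, \eqref{kernel}, and the Borel--Cantelli lemma show that, almost surely, for all $n$ and all $\eps'>0$,
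\begin{equation}\label{data}
\|u_0^\ell\|_{C^n}\les_{n,\eps'}\ell^{\eps'},\qquad
\|P_N\zeta^\ell\|\les(\ell N)^{\frac12+\frac\eps4},\qquad
\sup_{|x|\le3\ell/8}|u_0^\ell-u_0|\les e^{-c\ell}.
\end{equation}
By \eqref{Cn}, the first bound also holds for $u^\ell(t)$, $|t|\le T$. Hence, for all large $L$, every $u^\ell$ with $\ell\le L$ is $L$-admissible.

Set $\alpha=\ta(1-\eps)$, and call a quantity \emph{negligible} if it is $O(e^{-c\ell^\alpha})$ for some $c>0$. By Proposition \ref{PROP:B}\,(i), $P_{>\ell^{1-\eps}}u$ is negligible in $L^\infty$ when $u$ is $2\ell$-admissible. We apply Lemma \ref{LEM:loc} with $N=\ell^{1-\eps}$, $R=\ell/100$, and $\vartheta=\ta$. Since $\ell^{2k\eps}+\ell^{\ta-\eps}=o(\ell^\alpha)$, we obtain the following principle.

\smallskip
\noindent{\bf (P)} \emph{If the difference of two $2\ell$-admissible solutions of \eqref{NLS} is negligible on $|x-x_0|\le\ell/100$ at one time, then it is negligible at $x_0$ for all $|t|\le T$.}
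\smallskip

In particular,
\begin{equation}\label{cauchy}
|u^{2\ell}-u^\ell|\les e^{-c\ell^\alpha}\qquad\text{for }|x|\le\ell/3,\ |t|\le T .
\end{equation}
So $u^\ell$ converges locally uniformly to a solution $u$. By interpolation, all derivatives converge as well. Comparing with a period of size $\jb{x}$, we get
\begin{equation}\label{growth}
|u(t,x)|+\sup_\ell|u^\ell(t,x)|\les_{\eps'}\jb{x}^{\eps'}\qquad\text{for all }\eps'>0 .
\end{equation}
Now let $c$ be small and $16N^{1+c}\le\ell<32N^{1+c}$. With $L=\ell$ we have $K\le N^{3/4}$, and hence $\log\om(N)\gtrsim\min(N^{1/4},N^\ta)$. By Proposition \ref{PROP:B}\,(i), \eqref{cauchy}, and \eqref{growth}, $u$ is tame.

Two tame solutions with the same data coincide. Indeed, apply Lemma \ref{LEM:loc} with $R=\frac12N^{1+c}$, $\vartheta<c/(1+c)$, and $A=R^{\eps'}$ for small $\eps'$, and let $N\to\infty$. Tameness is preserved by translations in $t$ and $x$. Therefore the initial values of tame solutions form an invariant set, on which $\Phi_t$ is a group commuting with spatial translations. This proves (i).

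\subsection{The density on a circle}

Fix $\ell$, and let $X=\{f:\sup_NN^{-\kappa}\|P_NMf\|<\infty\}$. This set has full measure by \eqref{data}. Let $f\in X$. The solution with data $f$ and its Galerkin approximations are bounded in every Sobolev space, uniformly in $n$. So they are all $L$-admissible once $L$ is large.

Proposition \ref{PROP:B}\,(ii) with $L=N$ shows that $X$ is invariant. It also shows that the increments of $E_N$ are $O(N^{\ta-2+2\kappa+C\eps})=O(N^{-1/2+C\eps})$, uniformly in $n$. By dominated convergence, Lemma \ref{LEM:cov} applies with
\begin{equation}\label{RR}
\RR_t(f)=\sum_N\big(E_N(\Phi_tf)-E_N(f)\big).
\end{equation}

\subsection{The cost of a local perturbation}

From now on, we fix $|t|\le T$ and write $w^\ell_N=P_NMu^\ell$.

\begin{lemma}\label{LEM:loc2}
Almost surely, $[w_N^\ell]_{N^{2\eps}}\le N^{\kappa-\eps}$ for all large $N$ and all $\ell\le N^{1+6\eps}$. Moreover, if $\chi$ is a compactly supported Gevrey function, then almost surely $\sup_\ell\|\chi Mu^\ell(t)\|_{H^{-\kappa}(\R)}<\infty$.
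\end{lemma}

\begin{proof}
Let $\Omega_{\ell,N}$ be the event $\sup_{|t'|\le T}\|w^\ell_N(t')\|^2\le\ell N^{1+C\eps}$. By \eqref{data} and Proposition \ref{PROP:B}\,(ii), it occurs for all large $N$ and all $\ell\le N^{1+6\eps}$, almost surely. This event and the law of $u^\ell$ are invariant under translations. Hence
\[
\E\big(\mathbf 1_{\Omega_{\ell,N}}[w^\ell_N]^2_{N^{2\eps}}\big)\les N^{1+(C+2)\eps}.
\]
Since $2\kappa>1$ and $\ell,N$ are dyadic, the first claim follows from the Borel--Cantelli lemma.

If $\ell\ge N^{1+5\eps}$, then $\ell^\alpha\gg N^\ta$. By \eqref{cauchy}, \eqref{growth}, and the kernel bound for $P_NM$, the function $\chi(w_N^{2\ell}-w_N^\ell)$ is then negligible. Thus $\|\chi w^\ell_N(t)\|_{L^2}\les N^{\kappa-\eps}$ for all $\ell$ and $N$. Furthermore, for large $N$,
\[
P_{\le N/8}(\chi w^\ell_N)=P_{\le N/8}(\chi_{>N/8}\,w^\ell_N)=O_{L^2}(e^{CN^\ta-cN^{1/2}}).
\]
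So $\|\chi w_N^\ell(t)\|_{H^{-\kappa}}\les N^{-\eps}$, which we sum over $N$.
\end{proof}

The next proposition is the key step. Note that no bound on $\RR_{-t}$ itself is asserted.

\begin{proposition}\label{PROP:cost}
Almost surely, for every $B\ge1$,
\[
\sup_\ell\ \sup_g\ \big|\RR_{-t}\big(u^\ell(t)+M^{-1}g_\ell\big)-\RR_{-t}\big(u^\ell(t)\big)\big|<\infty .
\]
Here $g$ ranges over the distributions supported in $[-B,B]$ with $\|g\|_{H^{-\kappa}}\le B$, and $g_\ell$ is the $\ell$-periodization of $g$.
\end{proposition}

\begin{proof}
All bounds below are uniform in $g$. Let $v^\ell$ be the solution with $v^\ell(t)=u^\ell(t)+M^{-1}g_\ell$. By \eqref{kernel}, $M^{-1}g$ and its derivatives decay exponentially. By \eqref{Cn} and Proposition \ref{PROP:B}\,(i), all $v^\ell$ with $\ell\le L$ are $L$-admissible for large $L$. Principle (P) shows that, for all times in $[-T,T]$,
\begin{equation}\label{negl}
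\begin{aligned}
&v^{2\ell}-v^\ell&&\text{is negligible for }|x|\le\ell/4,\\
&v^\ell-u^\ell&&\text{is negligible for }\dist(x,\ell\Z)\ge\ell/32 .
\end{aligned}
\end{equation}
If $|x|\le\ell/4$ is large, we compare with the period $\ell'$ such that $\ell'/8<|x|\le\ell'/4$. Together with \eqref{cauchy} and \eqref{negl}, this gives
\begin{equation}\label{decay}
|v^\ell-u^\ell|\les e^{-c|x|^\alpha},\qquad|x|\le\ell/2 .
\end{equation}

By \eqref{RR}, we need to bound $\sum_N|\Delta_{\ell,N}|$, where
\[
\Delta_{\ell,N}=\big(E_N(v^\ell)-E_N(u^\ell)\big)\Big|_0^t
=\Re\int_{\T_\ell}(v^\ell-u^\ell)\,\overline{P_NM^2(v^\ell+u^\ell)}\,dx\,\bigg|_0^t .
\]
Let $L_N$ be the dyadic number in $[N^{1+5\eps},2N^{1+5\eps})$.

\smallskip
\noindent$\bullet$ {\bf Case 1:} $\ell\le L_N$. For large $N$, we apply Proposition \ref{PROP:B}\,(iii) with $L=L_N$. Its hypotheses follow from \eqref{decay}, \eqref{data}, the bound $\|P_{N'}g_\ell\|\les N^\kappa$, and Lemma \ref{LEM:loc2}. Thus $|\Delta_{\ell,N}|\les N^{-c}$. For the finitely many remaining $N$, this bound follows from \eqref{Cn}.

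\smallskip
\noindent$\bullet$ {\bf Case 2:} $\ell\ge L_N$. We compare the integrals defining $\Delta_{2\ell,N}$ and $\Delta_{\ell,N}$. By \eqref{negl}, both may be restricted to $|x|\le\ell/8$. On this interval we use \eqref{cauchy}, \eqref{negl}, and the kernel bound for $P_NM^2$. This yields
\[
|\Delta_{2\ell,N}-\Delta_{\ell,N}|\les e^{CN^\ta-c\ell^\alpha}\les e^{-c'\ell^\alpha}.
\]
Summing over the periods from $L_N$ on, we again obtain $|\Delta_{\ell,N}|\les N^{-c}$.
\end{proof}

\subsection{Resampling}

We now prove (ii). Fix $I$, and let $\chi$ be a compactly supported Gevrey function equal to $1$ on $I$. For $f\in C_c^\infty(I)$, we have
\[
|\partial^nM^{-1}f(y)|\le\|M^{-1}f\|_{L^2}\,\|M(\chi\,\partial^n\mathsf K(y-\cdot))\|_{L^2}.
\]
By \eqref{kernel}, for $y$ outside a fixed interval,
\begin{equation}\label{tail}
|\partial^nM^{-1}f(y)|\le C^{n+1}n!\,e^{-c|y|}\|M^{-1}f\|_{L^2}.
\end{equation}
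Choose a compact interval $J$ such that \eqref{tail} holds off $J$ and
\begin{equation}\label{half}
\|M^{-1}f\|_{L^2(\R)}\le2\|M^{-1}f\|_{L^2(J)}\qquad\text{for all }f\in C_c^\infty(I).
\end{equation}
Let $\Theta$ be a real, compactly supported Gevrey function equal to $\pi/2$ on $J$. Set $\mathsf c=\cos\Theta$ and $\mathsf s=\sin\Theta$. For large $\ell$ we extend these functions periodically to $\T_\ell$. The map
\[
\iota(\zeta_1,\zeta_2)=(\mathsf c\zeta_1+\mathsf s\zeta_2,\ \mathsf s\zeta_1-\mathsf c\zeta_2)
\]
is an orthogonal involution, so it preserves the law of two independent white noises.

Let $\wt\zeta$ be an independent copy of $\zeta$. By Lemma \ref{LEM:cov}, the pair $(Mu^\ell(t),\wt\zeta^\ell)$ has the density $\exp(-\RR_{-t}(M^{-1}\zeta_1))$ with respect to two independent white noises. Define
\[
f^\ell=M^{-1}\big(\mathsf c\,Mu^\ell(t)+\mathsf s\,\wt\zeta^\ell\big),\qquad
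\Delta_\ell=\RR_{-t}(f^\ell)-\RR_{-t}(u^\ell(t)),
\]
and $U_\ell=u^\ell(t)|_I$, $U'_\ell=f^\ell|_I$. Changing variables by $\iota$, we find, for bounded Borel $G$,
\begin{equation}\label{swap}
\E\,G(U_\ell')=\E\big(G(U_\ell)e^{-\Delta_\ell}\big),\qquad \E\,G(U_\ell)=\E\big(G(U'_\ell)e^{-\Delta_\ell}\big).
\end{equation}
Now $M(f^\ell-u^\ell(t))$ is the periodization of the compactly supported distribution $(\mathsf c-1)Mu^\ell(t)+\mathsf s\wt\zeta$. By Lemma \ref{LEM:loc2}, this distribution is almost surely bounded in $H^{-\kappa}$, uniformly in $\ell$. Proposition \ref{PROP:cost} then gives $\sup_\ell|\Delta_\ell|<\infty$ almost surely.

Next, we identify the limit of $U'_\ell$. By \eqref{tail}, the function $\mathsf cM^{-1}f$ is Gevrey, with exponentially decaying bounds on its derivatives. Its Fourier transform and any fixed number of derivatives of it are therefore $O(e^{-c|\xi|^{1/2}}\|M^{-1}f\|_{L^2})$. Consequently,
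\[
|M(\mathsf cM^{-1}f)(y)|\les\jb{y}^{-3}\|M^{-1}f\|_{L^2}.
\]
The same holds for the periodized $\mathsf c$, and the difference of the two gains a factor $e^{-c\ell}$. By \eqref{cauchy} and \eqref{growth}, $M^{-1}(\mathsf cMu^\ell(t))|_I$ converges almost surely in the norm
\[
\|Y\|_I=\sup_{f\in C_c^\infty(I)}\frac{|\int Y\bar f|}{\|M^{-1}f\|_{L^2}},
\]
which controls the norm of $C(I)$. Hence
\[
U'_\ell\to U'=X+Y,\qquad X=M^{-1}(\mathsf s\wt\zeta)|_I,
\]
where $Y$ is independent of $\wt\zeta$ and $\|Y\|_I<\infty$. Also, $U_\ell\to U=u(t)|_I$.

For continuous $0\le G\le1$ and $\Lambda>0$, the identities \eqref{swap} imply
\[
\E\,G(U)\le\mathbb P\big(\sup\nolimits_\ell|\Delta_\ell|>\Lambda\big)+e^\Lambda\,\E\,G(U'),
\]
and the same inequality with $U$ and $U'$ exchanged. By approximation, both inequalities extend to Borel functions $0\le G\le 1$. So the laws of $U$ and $U'$ are equivalent.

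By \eqref{half}, we have $|\int Y\bar f|\le2\|Y\|_I\|\mathsf sM^{-1}f\|_{L^2}$. The Riesz representation theorem gives $Y=M^{-1}(\mathsf sh)|_I$ for some $h\in L^2(\R)$. By independence and the Cameron--Martin theorem, the laws of $X+Y$ and $X$ are equivalent. We conclude that the law of $u(t)|_I$ is equivalent to that of $X$. Since $X$ does not depend on $t$, this proves (ii).

\subsection{Singularity on the whole line}

As $\Phi_t$ commutes with translations, $(\Phi_t)_*\mu$ is stationary and ergodic. It is therefore equal to $\mu$ or singular with respect to $\mu$. The times of equality form a closed subgroup of $\R$. To prove (iii), we show that this subgroup is not $\R$.

Suppose that $\mu$ is invariant. Write $z^+=z$, $z^-=\bar z$, and $\iota_i=(-1)^{i+1}$. Let $G(u)$ be the Wick product of the variables $(\int u\bar f_i)^{\iota_i}$, $1\le i\le2k+2$, where the $f_i$ are Schwartz functions. By invariance, all moments of $u(t,x)$ are finite and constant, so we may differentiate $\E\,G(u(t))=0$ at $t=0$. The linear part of \eqref{NLS} contributes zero. By Wick's theorem, the nonlinear part contributes a nonzero multiple of
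\[
\int_{\sum\iota_i\xi_i=0}\Big(\sum_i\iota_im(\xi_i)^2\Big)\prod_im(\xi_i)^{-2}\,\widehat f_i(\xi_i)^{-\iota_i}.
\]
The sum in parentheses does not vanish at $(2\xi,\xi,0,\xi,0,\dots,0)$ for large $\xi$. So the integral is nonzero for suitable $f_i$, a contradiction. \qed

\section{Proof of Theorem \ref{THM:2}}

Here $u^\ell$ has data $\jb{D}^{-s}\zeta^\ell$, whose law is $\mu^\ell$, and constants are deterministic. Take $\sigma=s-\frac12-\dl>\frac52$. The random variable
\[
A=2+\sup_x\jb{x}^{-\dl^2}\|u^\ell(0)\|_{H^\sigma(x,x+1)}
\]
has moments of all orders, uniformly in $\ell$. Proposition \ref{PROP:A} bounds $u^\ell$ in $L^\infty_tH^2_{\rm loc}$, and then $\dt u^\ell$ in $L^\infty_tL^2_{\rm loc}$, by powers of $A$. This gives tightness. Every limit point is carried by solutions, is stationary in $x$, and has initial law $\mu_s$.

\subsection{Entropy on a circle}

We drop the index $\ell$ from $u^\ell$. By stationarity, $\E|u_N(t,0)|^r$ equals the expected average of $|u_N(t)|^r$ over $J_N$. Proposition \ref{PROP:A} thus gives, for $2\le r<\infty$,
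\begin{equation}\label{mom}
\|u_N(t,0)\|_{L^r(\Omega)}+\|P_NF(u)(t,0)\|_{L^r(\Omega)}\les_rN^{\frac32-s-\frac2r+3\dl}.
\end{equation}
For the second term we used $P_NF(u)=P_N(F(u)-F(u_{\le N/d}))$ and H\"older's inequality.

Write $u=\sum c_\xi e^{i\xi x}$, and set $y_i=\jb{\xi_i}^2$ and
\[
\Lambda(b)=\ell\sum_{\sum\iota_i\xi_i=0}b(\xi_1,\dots,\xi_{2k+2})\prod_ic_{\xi_i}^{\iota_i}.
\]
For Galerkin solutions, $\frac d{dt}\|\jb{D}^su\|^2=\frac i{k+1}\Lambda(\psi)$ with $\psi=\sum\iota_iy_i^s$. We decompose each frequency dyadically and relabel so that $N_1\sim N_2\ge N_3\ge\cdots$. On such a block,
\[
\psi=a\sum_i\iota_iy_i+b,\qquad a=\frac{\iota_1y_1^s+\iota_2y_2^s}{\iota_1y_1+\iota_2y_2},\qquad b=\sum_{i\ge3}\iota_iy_i(y_i^{s-1}-a).
\]
The function $a$ is smooth and homogeneous of degree $s-1$ on $(0,\infty)^2$. Hence, after multiplication by $\prod p_{N_i}(\xi_i)$, the symbols $a$ and $b$ have kernels of $L^1$-norm $O(N_1^{2s-2}N_3^2)$.

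The factor $\sum\iota_iy_i$ is the phase of the linear flow. Integrating by parts in time, we express $\RR^n_t$ as a sum over blocks of constant multiples of
\[
\Lambda(a)\big|_0^t,\qquad\int_0^t\Lambda(b)\,dt',\qquad\int_0^t\Lambda(a;\Pi_nF(u))\,dt'.
\]
In the last term, one factor $u$ is replaced by $\Pi_nF(u)$. Since $\sigma>\frac52$, these sums are continuous multilinear forms on $H^\sigma(\T_\ell)$. So Lemma \ref{LEM:cov} applies with $X=H^\sigma(\T_\ell)$, and $\RR_t$ is given by the same expression without $\Pi_n$.

We now use stationarity and H\"older's inequality in $\Omega$. We apply \eqref{mom} with $r$ close to $2$ for the two highest frequencies and with large exponents for the others. Since $s>3$,
\begin{equation}\label{ent}
\Ent\big((\Phi_t)_*\mu^\ell\,|\,\mu^\ell\big)=\E\,\RR_t\les\ell\sum_{N_1\ge N_3}N_1^{1-\frac4r+6\dl}N_3^{\frac12}\les\ell .
\end{equation}

\subsection{Localization}

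We use the following case of \cite[Theorem 1]{CDP}. Let $(X_1,\dots,X_n)$ be centered, jointly Gaussian vectors whose joint covariance is at most $p\geq 1$ times its block diagonal part. Then
\[
\E\prod_if_i(X_i)\le\prod_i\big(\E f_i(X_i)^p\big)^{1/p}\qquad\text{for measurable }f_i\ge0 .
\]

Let $I_1,\dots,I_n$ be non-overlapping translates of $I$ in $\T_\ell$, with $n=\lfloor\ell/|I|\rfloor$. Choose cutoffs $\chi_i$ equal to $1$ on $I_i$, with bounded overlap and bounded derivatives. Then $\sum_i\|\chi_ih\|_{H^s}^2\le p\|h\|_{H^s}^2$, where $p$ depends only on $s$. By duality,
\[
\Big\|\sum_ih_i\Big\|^2_{H^{-s}}\le p\sum_i\|h_i\|_{H^{-s}}^2,\qquad h_i\in C_c^\infty(I_i).
\]
This is the covariance condition for the restrictions of $\jb{D}^{-s}\zeta^\ell$ to the $I_i$.

Let $G$ be a bounded continuous function of finitely many variables $\int u\bar h$ with $h\in C_c^\infty(I)$, and let $G_i$ be its translates. Apply the entropy inequality to $\frac1p\sum G_i$. By stationarity and \eqref{ent},
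\[
\tfrac np\,\E\,G(u^\ell(t))\le C_T\ell+\log\E\,e^{\frac1p\sum G_i(u^\ell(0))}\le C_T\ell+\tfrac np\log\E\,e^{G(u^\ell(0))}.
\]
Letting $\ell\to\infty$ along the subsequence, we get $\E\,G(u(t))-\log\E\,e^{G(u(0))}\le C_T|I|$. The supremum of the left-hand side over $G$ is the relative entropy. \qed

\section{Nonlinear estimates}\label{SEC:est}

We use two identities. For $u=a+h$,
\begin{equation}\label{taylor}
F(u)=F(a)+Vh+W\bar h+\mathcal E,\qquad V=(k+1)|a|^{2k},\quad W=k|a|^{2k-2}a^2,
\end{equation}
where every monomial of $\mathcal E$ has at least two factors $h$ or $\bar h$. Next, suppose that $iz_t+z_{xx}=H$ and that the spectrum of $z$ stays away from the origin. Then $z_*=\dx^{-1}z$ satisfies
\begin{equation}\label{NF}
z^2=\tfrac i2\dt(z_*^2)+\dx(z_*z)-z_*\,\dx^{-1}H .
\end{equation}

\subsection{Part 1: the a priori bound}

We prove Proposition \ref{PROP:A} for $t\ge0$. Let $N_1\sim C_*A^{1/\dl^2}$ be dyadic, with $C_*$ large, and let $R_1=N_1^{1+\dl}$. For $R\ge R_1$, the initial energy in $[-2R,2R]$ is $O(R^{1+\dl/2})$. We assume that, for some $T_1\le T$,
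\begin{equation}\label{boot}
\int_{-R}^Re(u(t))\,dx\le R^{1+\dl}\qquad\text{for all }R\ge R_1,\ 0\le t\le T_1,
\end{equation}
and we improve this by a factor $\frac12$. Since $u$ is periodic and continuous in $H^1$, this gives \eqref{boot} with $T_1=T$.

\smallskip
\noindent{\bf Conventions.} Each estimate at frequency $N$ is asserted for all $B\ge1$ and all dyadic $N\ge N_1/B$. Spatial norms are taken over $BJ_N$, and time runs over $[0,T_1]$. Implicit constants depend on $B$, but not on $N$, $N_1$, $T_1$, or $u$. We enlarge $B$ on right-hand sides without comment, and we may assume that $N$ is large in terms of $B$. We write
\[
\A(f_1,\dots,f_n)(x)=\int\prod_i|f_i(x-y_i)|\,d\nu(y),
\]
where $\nu$ is any time-independent positive measure with $\int\jb{Ny}^pd\nu\les_p1$ for all $p$. Smooth projections at frequencies $\gtrsim N$ are bounded by such averages. Since $u$ and its energy grow polynomially, the shifts $|y|>\frac12$ contribute $O(N^{-p})$, and we ignore them. Finally, $\chi$ is a cutoff equal to $1$ on $2BJ_N$ and supported in $4BJ_N$, with $|\chi^{(i)}|\les N^{-i(1+\dl)}$.

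\smallskip
Set $\gamma=\frac k{k+1}$. From \eqref{boot}, the bound $|\dx|u|^{k+2}|\les e(u)$, and Bernstein's inequality, we obtain
\begin{equation}\label{basic}
\|e(u)\|_{L^1}\les N^{1+3\dl},\qquad |u|^k\les N^\gamma,\qquad \|b\|_{L^2}\les N^{-\frac12+2\dl},\qquad |b|\les N^{2\dl},
\end{equation}
where $b=|u_{>N}|+N^{-1}|\dx u_{\le N}|$. In particular, the bound
\begin{equation}\label{rho}
\|u_N\|_{L^\infty_tL^2_x}\les N^{-\rho}
\end{equation}
holds with $\rho=\frac12-2\dl$. We now assume \eqref{rho} for some $\rho\ge\frac12-2\dl$ and improve it. By summation, \eqref{rho} also holds for $u_{>N}$.

\smallskip
\noindent{\bf Step 1: a bilinear estimate.} We claim that
\begin{equation}\label{Z}
Z:=\sup_{|y|\le1}\iint|u(t,x+y)|^{2k}|u_{>N}(t,x)|^2\,dx\,dt\les N^{-2\rho+C\dl},
\end{equation}
with $C=C(k)$. Suppose that $Z\les N^{-2\rho+\lambda}$ for some $\lambda\ge0$. By \eqref{basic}, this is true for $\lambda=2$.

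Let $K=N/d_1$, where $d_1$ is a large absolute dyadic constant. Set $v=u_{\le K}$, $a=u_{\le K/d}$, and $h=u-a$. With $G=v_{xx}-F(v)$ and $r=P_{\le K}F(u)-F(v)$, we have
\[
\dt e(v)=2\dx\Re(\bar v_xv_t)-2\Im(\bar Gr).
\]
Let $G_0=a_{xx}-F(a)$, and split $r=r_1+r_2$ with
\[
r_1=V(u-v)+W\overline{(u-v)}-P_{>K}F(u).
\]
The spectrum of $\bar G_0r_1$ lies in $|\xi|\ge K/2$. Hence $\dt e(v)=\dx q+f$, where
\[
q=2\Re(\bar v_xv_t)-2\dx^{-1}\Im(\bar G_0r_1),\qquad f=-2\Im\big(\overline{(G-G_0)}\,r+\bar G_0r_2\big).
\]
Since $r=P_{\le K}(F(u)-F(a))-(F(v)-F(a))$, we have
\[
|G-G_0|\les N^2\A(h),\quad|r|\les\A(|u|^{2k},h),\quad|G_0|\les N^2\A(u),\quad|r_2|\les\A(|u|^{2k-1},|h|^2).
\]
So $|f|\les N^2\A(|u|^{2k},|h|^2)$, and therefore $\|f\|_{L^1_{t,x}}\les N^{2-2\rho+\lambda}$.

For the flux, we use
\[
|G_0|\les N\A(v_x)+N^\gamma\A(|u|^{k+1}),\qquad |r_1|+|P_{\le K}F(u)|\les N^\gamma\A(|u|^{k+1}),
\]
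together with $|u|^{2k+2}\les e(v)+N^{C\dl}$. Thus $q-2\Re(i\bar v_xv_{xx})$ is $O(N^\gamma\A(e(v))+N)$. Since $v_{xx}=\dx P_{\le2K}v_x$ and $N^\gamma\ll K$, we get
\[
|q|\le K\,\nu*e(v)+CN,
\]
where $\nu$ is a measure as in the conventions whose mass is at most an absolute constant $C_0$.

Set $\eta=\chi e(v)$. Then $\dt\eta=\dx(\chi q)+\chi f-\chi'q$. Using $e(v)\les N^{2+3\dl}$ to commute $\chi$ with the convolution, we find
\begin{equation}\label{flux}
|\chi q|\le K\,\nu*\eta+CN^{1+3\dl},\qquad\|\eta\|_{L^\infty_tL^1_x}+\|\chi'q\|_{L^1_{t,x}}\les N^{1+3\dl}.
\end{equation}

Now let $N'>N$. Up to an error $O(N'^{-p})$, the function $u_{N'}$ is, on $BJ_N$, a sum of $O(1)$ functions $g=Q(\chi u_{N'})$. Here $Q$ is a smooth projection onto $|\xi-\xi_0|\le c_0N'$, with $|\xi_0|\sim N'$ and $c_0$ a small absolute constant. We have $\|g\|_{L^2(\R)}\les N'^{-\rho}$ and $ig_t+g_{xx}=H$, where
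\[
H=Q\big(\chi P_{N'}(F(u)-F(a))+2\chi'\dx u_{N'}+\chi''u_{N'}\big).
\]
Since $u_{N'}=P_{N'}h$, it follows that $\|gH\|_{L^1_{t,x}}\les N^{-2\rho+\lambda}+N^{-1}N'^{1-2\rho}$.

Let $\Xi(t,x)=\int_{-\infty}^x\eta$. For every $y\in\R$,
\begin{align*}
\frac d{dt}\int\Xi(x+y)|g|^2dx&=2\int\eta(x+y)\Im(\bar gg_x)\,dx+\int(\chi q)(x+y)|g|^2dx\\
&\quad+\int\Big(\int_{-\infty}^{x+y}(\chi f-\chi'q)\Big)|g|^2dx+2\int\Xi(x+y)\Im(\bar gH)\,dx .
\end{align*}
Set $Y=\sup_{y\in\R}\iint\eta(x+y)|g|^2\,dx\,dt$. We have $g_x-i\xi_0g=\Psi*g$ with $\|\Psi\|_{L^1}\le Cc_0N'$. Integrating in time and using \eqref{flux}, we get
\[
(2|\xi_0|-Cc_0N'-C_0K)\,Y\les\big(N^{1+3\dl}+N^{2-2\rho+\lambda}\big)N'^{-2\rho}+N^{1+3\dl}\|gH\|_{L^1_{t,x}} .
\]
The coefficient on the left is $\gtrsim N'$, and $2-2\rho\le1+4\dl$. Therefore
\[
Y\les\tfrac N{N'}N^{-2\rho+\lambda+4\dl}+N^{3\dl}N'^{-2\rho}.
\]
Summing the square roots over $N'$, we obtain
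\[
\sup_{|y|\le1}\iint|u(x+y)|^{2k+2}|u_{>N}|^2\les N^{-2\rho+\lambda+C\dl}.
\]
By H\"older's inequality and \eqref{rho}, we may replace $\lambda$ by $\gamma(\lambda+C\dl)$. As $\gamma<1$, finitely many iterations prove \eqref{Z}.

\smallskip
\noindent{\bf Step 2: improvement of \eqref{rho}.} Now set $a=u_{\le N/d}$, $h=u-a$, $b=|h|+N^{-1}|a_x|$, and $z=u_N$. By \eqref{taylor},
\[
iz_t+z_{xx}=Vz+W\bar z+f,\qquad f=[P_N,V]h+[P_N,W]\bar h+P_N\mathcal E .
\]
The mean value theorem gives $|zf|\les\mathcal T:=\A(|u|^{2k-1},b,|h|^2)$. Since $V$ is real,
\[
\frac d{dt}\int\chi|z|^2=2\Im\int\big(\chi'\bar zz_x+\chi W\bar z^2+\chi\bar zf\big).
\]
The first term is $O(N^{-2\rho-\dl})$. In the second term we insert \eqref{NF} and integrate by parts, using
\[
|z_*|\les N^{-1}\A(h),\qquad N|W_x|+|W_t|\les N^2\A(|u|^{2k-1},b)+N^{2\gamma}\A(|u|^{2k}).
\]
Together with \eqref{Z} and the assumption on $u_0$, this yields
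\begin{equation}\label{step}
\|z\|^2_{L^\infty_tL^2_x}\les N^{1-2\sigma+2\dl}+N^{-2\rho}\big(N^{-\dl}+N^{2\gamma-2+C\dl}\big)+\|\mathcal T\|_{L^1_{t,x}} .
\end{equation}

It remains to bound $\mathcal T$. The function $\chi u_N$ solves the linear Schr\"odinger equation with a forcing term of size $O(N^{2\gamma-\rho})$ in $L^\infty_tL^2_x$. We apply the Strichartz estimate on time intervals of length $N^{-2\gamma}$ and sum the fourth powers. This gives $\|u_N\|_{L^4_tL^\infty_x}\les N^{\gamma/2-\rho}$. Since $\rho>\gamma/2$, the same bound holds for $h$. By \eqref{basic},
\[
\iint\A(b^{2k},|h|^2)\les\|b\|_{L^\infty_{t,x}}^{2k-2}\|b\|^2_{L^\infty_tL^2_x}\|h\|^2_{L^2_tL^\infty_x}\les N^{-2\rho+\gamma-1+C\dl}.
\]
H\"older's inequality and \eqref{Z} then give $\|\mathcal T\|_{L^1_{t,x}}\les N^{-2\rho-\frac{1-\gamma}{2k}+C\dl}$. So, for small $\dl$, \eqref{step} improves $\rho$ to $\min(\rho+\frac\dl2,\sigma-\frac12-\dl)$. After finitely many steps, \eqref{rho} holds with $\rho=\sigma-\frac12-\dl>2$.

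\smallskip
\noindent{\bf Step 3: conclusion.} Given $R\ge R_1$, choose $N$ with $N^{1+\dl}\sim R$. Since $\rho>2$, the bounds \eqref{boot}, \eqref{basic}, and \eqref{rho} give
\[
\|u_t\|_{L^2(-2R,2R)}\le\|u_{xx}\|_{L^2(-2R,2R)}+\|F(u)\|_{L^2(-2R,2R)}\les NR^{\frac{1+\dl}2}.
\]
We integrate \eqref{energy} against a cutoff at scale $R$ and obtain
\[
\int_{-R}^Re(u(t))\,dx\les R^{1+\dl/2}+\tfrac NRR^{1+\dl}\les N_1^{-\dl/2}R^{1+\dl}.
\]
This improves \eqref{boot} when $C_*$ is large. For $N\ge N_1$, the proposition now follows from \eqref{rho} and Bernstein's inequality. For $N<N_1$, it follows from \eqref{basic} at frequency $N_1$. \qed

\subsection{Part 2: the Cameron--Martin norm}

We prove Proposition \ref{PROP:B}. Recall that $K=L^\kappa$. We use \eqref{taylor} with $a=u_{\le K}$ and $h=u_{>K}$. The functions $V$ and $W$ have spectrum in $|\xi|\le4kK$. They are $O(L^{C\eps})$, and so are their first two space derivatives and their time derivatives. We write $\om f$ for $\om(D)f$.

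We begin with a linear estimate. Suppose that $z=\Pi z$ has spectrum in $|\xi|\ge K$ and solves $iz_t+z_{xx}=\Pi(Vz+W\bar z+f)$. Then
\begin{equation}\label{lin}
\|z\|_{L^\infty_tL^2_x}\les\|z(t_0)\|+\|f\|_{L^1_tL^2_x}.
\end{equation}
Indeed, $\frac d{dt}\|z\|^2=2\Im\int(W\bar z^2+f\bar z)$. By \eqref{NF} and integration by parts, the time integral of $\int\bar Wz^2$ is
\[
O\Big(K^{-1}L^{C\eps}\|z\|_{L^\infty_tL^2_x}\big(\|z\|_{L^\infty_tL^2_x}+\|f\|_{L^1_tL^2_x}\big)\Big),
\]
which can be absorbed.

\smallskip
\noindent{\bf Proof of (i).} On $[K,\infty)$, the function $\psi=\log\om$ is increasing and concave. It satisfies
\[
\psi'(r)\le\tfrac{j+1}K,\qquad r\psi'(r)\le\psi(r)-j\log r+j .
\]
If $|\xi_1|=\max_i|\xi_i|$, concavity therefore gives
\[
\om(\xi_1+\dots+\xi_{2k+1})\les\om(\xi_1)\prod_{i\ge2}\om(\xi_i)\jb{\xi_i}^{-j}.
\]
For $\ell\ge1$, the sum of the moduli of the Fourier coefficients of $f$ is $O(\|f\|_{H^1(\T_\ell)})$. Young's inequality shows that $F$ is locally Lipschitz for the norm $\|\om u\|$. So this norm is continuous in time as long as it stays bounded. Since each monomial of $\mathcal E$ contains two factors $h$, we also get
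\begin{equation}\label{rem}
\|\om\mathcal E\|\les K^{1-j}\|\om u\|^{2k+1}\le L^{-10}\qquad\text{as long as }\|\om u\|\le L .
\end{equation}

Let $\wt\om(\xi)=\om(\xi)(1-\varphi(\xi/(dK)))$ and $z=\wt\om u$. Then $\|\om u\|\les\|z\|+\ell^{1/2}L^\eps$, and $z$ solves the equation above with
\[
f=[\wt\om,V]u+[\wt\om,W]\bar u+\wt\om\mathcal E .
\]
For $|\eta|\le4kK$, we have $|\wt\om(\xi+\eta)-\wt\om(\xi)|\les K^{-1}|\eta|\,\om(\xi)$. Hence the commutators are bounded in $L^2$ by
\[
CK^{-1}(\|V\|_{H^2}+\|W\|_{H^2})\|\om u\|\les L^{\frac12-\kappa+C\eps}\|\om u\| .
\]
As $\kappa>\frac12$, (i) follows from \eqref{lin}, \eqref{rem}, and a continuity argument.

\smallskip
\noindent{\bf Proof of (ii).} Let $\wt P_N=P_{\le4N}-P_{\le N/8}$, $\wt w=\wt P_NMu$, and $\mathcal F_N=P_NMF(u)$. By (i), $\|\wt w\|\les\ell^{1/2}L^{1+2\eps}$.

Consider bilinear multipliers $S(A,f)$, where $A$ has frequency $|\eta|\le4kK$ and $f$ has frequency $|\xi|\sim N$. We say that $S$ has \emph{order} $\lambda$ if its symbol $s$ satisfies
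\[
|\partial_\eta^{n_1}\partial_\xi^{n_2}s|\les N^\lambda K^{-n_1}N^{-n_2}\qquad\text{for }|\eta|\les K,\ |\xi|\sim N .
\]
After inserting smooth cutoffs, such an operator satisfies, for every $p$,
\begin{equation}\label{order}
|S(A,f)(x)|\les N^\lambda\iint\frac{K}{\jb{Ky}^p}\,\frac N{\jb{Ny'}^p}\,|A(x-y)|\,|f(x-y')|\,dy\,dy' .
\end{equation}
Since $KN^{\ta-1}\le1$, the symbols $(m(\xi+\eta)/m(\xi))^{\pm1}$ have order $0$, and their $\eta$-derivatives have order $\ta-1$. By \eqref{taylor} and \eqref{rem},
\begin{equation}\label{para}
\mathcal F_N=S_0(V,\wt w)+S_0(W,\overline{\wt w})+O_{L^2}(L^{-8}),\qquad S_0(A,f)=AP_Nf+S_1(A_x,f),
\end{equation}
where $S_0$ has order $0$ and $S_1$ has order $\ta-1$. We apply \eqref{lin} to $z=w_N$ and obtain the first estimate in (ii).

Next, by \eqref{taylor} and \eqref{rem} again,
\[
\frac d{dt}E_N(u)=2\Im\int\overline{P_NM^2u}\,(Vu+W\bar u)\,dx+O(L^{-6}).
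\]
We expand in Fourier series. After symmetrization, the term containing $V$ has the multiplier $(p_Nm^2)(\xi+\eta)-(p_Nm^2)(\xi)$ and the linear phase $(\xi+\eta)^2-\xi^2$. The term containing $W$ has the multiplier $(p_Nm^2)(\xi+\eta)$ and the phase $(\xi+\eta)^2+\xi^2$. We integrate by parts in time and express $u$ in terms of $\wt w$. This produces the symbols
\[
\frac{(p_Nm^2)(\xi+\eta)-(p_Nm^2)(\xi)}{\eta(2\xi+\eta)\,m(\xi+\eta)m(\xi)}\qquad\text{and}\qquad
\frac{(p_Nm^2)(\xi+\eta)}{((\xi+\eta)^2+\xi^2)\,m(\xi+\eta)m(\xi)},
\]
both of order $\ta-2$. Thus, up to $O(L^{-6})$, the increment $E_N(u)|_{t_1}^{t_2}$ is a fixed finite sum of real parts of terms
\begin{equation}\label{terms}
\mathcal Q(A;\wt w,\wt w)\Big|_{t_1}^{t_2},\qquad\int_{t_1}^{t_2}\mathcal Q(A_t;\wt w,\wt w)\,dt,\qquad\int_{t_1}^{t_2}\mathcal Q(A;\Pi\wt{\mathcal F},\wt w)\,dt .
\end{equation}
Here $A\in\{V,W\}$ and $\wt{\mathcal F}=\wt P_NMF(u)$. Up to conjugations and an exchange of $f$ and $g$, each form is $\mathcal Q(A;f,g)=\int S(A,f)g$ with $S$ of order $\ta-2$. The second estimate in (ii) now follows from \eqref{order} and \eqref{para}.

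\smallskip
\noindent{\bf Proof of (iii).} A prime denotes a quantity built from $v$, and $\mathsf d$ denotes the difference between the primed and unprimed quantities. The estimates below also hold at the neighboring dyadic frequencies, and we use them for $\wt w$ and $\wt{\mathcal F}$.

By (ii), applied from time $0$ for $u$ and from time $t$ for $v$, the functions $\wt w$ and $\wt w'$ are $O(L^{1+C\eps})$ in $L^\infty_tL^2_x$. By \eqref{para}, so are $\wt{\mathcal F}$ and $\wt{\mathcal F}'$.

Let $A$ be one of $V$, $W$, $V_t$, $W_t$. By the hypothesis on $u-v$ and the equation, $\mathsf dA$ is $O(L^{-10})$ wherever $\dist(x,\ell\Z)\ge L^\eps+1$. It is $O(L^{C\eps})$ everywhere. By \eqref{order}, a term which contains both $\mathsf dA$ and $\wt w$ may therefore be estimated by the local norm $[\wt w]_{2L^\eps}\les L^\kappa$.

By \eqref{para}, $z=\mathsf dw_N$ solves $iz_t+z_{xx}=V'z+W'\bar z+f$, where
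\[
f=S_1(V'_x,\mathsf d\wt w)+S_1(W'_x,\overline{\mathsf d\wt w})+S_0(\mathsf dV,\wt w)+S_0(\mathsf dW,\overline{\wt w})+O_{L^2}(L^{-8}).
\]
Hence $\|f\|_{L^1_tL^2_x}\les L^{\ta+C\eps}+L^{\kappa+C\eps}$. We apply \eqref{lin} from time $t$ and obtain
\[
\|\mathsf d\wt w\|_{L^\infty_tL^2_x}+\|\mathsf d\wt{\mathcal F}\|_{L^1_tL^2_x}\les L^{\kappa+C\eps}.
\]
Finally, we subtract the terms \eqref{terms} for $u$ from those for $v$, using
\[
\mathsf d\mathcal Q(A;f,g)=\mathcal Q(\mathsf dA;f,g)+\mathcal Q(A';\mathsf df,g)+\mathcal Q(A';f',\mathsf dg).
\]
In each resulting term, one factor is $O(L^{\kappa+C\eps})$ and the other is $O(L^{1+C\eps})$. Since $\mathcal Q$ has order $\ta-2$, the total is $O(L^{\ta+\kappa-1+C\eps})$. \qed

\subsection{Part 3: locality}

We prove Lemma \ref{LEM:loc}. We may assume $x_0=0$. Set
\[
\varrho(x)=\exp\big(R^\vartheta-(R+|x|)^\vartheta\big),\qquad z=P_{\le N}(u-v).
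\]
Then $|\varrho'|\le R^{\vartheta-1}\varrho$ and $\varrho(x)\le e^{|x-y|^\vartheta}\varrho(y)$. Since $\vartheta<\frac12$, the operators $P_{\le N}$ and $N^{-1}\dx P_{\le2N}$ are uniformly bounded on $L^2(\varrho^2dx)$. Therefore
\begin{align*}
\Big|\frac d{dt}\|\varrho z\|_{L^2}\Big|&\les R^{\vartheta-1}\|\varrho z_x\|_{L^2}+\|\varrho(F(u)-F(v))\|_{L^2}\\
&\les(NR^{\vartheta-1}+A^{2k})\|\varrho z\|_{L^2}+A^{2k}R^C\big(\eta+e^{-cR^\vartheta}\big).
\end{align*}
The term $e^{-cR^\vartheta}$ accounts for the region $|x|>R$. Likewise, $\|\varrho z(t_0)\|_{L^2}\les R^C(\eta+e^{-cR^\vartheta})$. We conclude by Gronwall's inequality and the bound $|z(t,0)|\les N^{1/2}\|\varrho z(t)\|_{L^2}$. \qed

\end{document}
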